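\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Non-ergodicity for light and moderate thermostat masses]
{Non-ergodicity of the Nos\'e-Hoover oscillator for light and moderate thermostat masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nos\'e-Hoover, invariant tori, elliptic periodic orbit, Sturm comparison}

\begin{abstract}
Legoll, Luskin and Moeckel proved that the Nos\'e-Hoover dynamics of the one-dimensional harmonic oscillator is not ergodic when the thermostat mass $Q$ is sufficiently large. We obtain invariant tori without assuming weak coupling. The system has a doubly symmetric periodic orbit for every $Q>0$. We prove that this orbit is elliptic whenever $Q\le 1/3$ or $Q\ge 2/3$, and that it is surrounded by invariant tori for all but finitely many of these masses. In particular, ergodicity fails for every sufficiently small $Q$. This last conclusion holds for any smooth one-dimensional confining potential with a nondegenerate minimum.

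The proofs do not use a computer. The masses $1/3<Q<2/3$ and the finitely many exceptions remain undecided.
\end{abstract}

\maketitle

\section{Introduction}

In the canonical ensemble, the equilibrium value of an observable $A$ of a mechanical system with Hamiltonian $H$ is the integral
\[
\int A(q,p)\,d\mu(q,p),\qquad d\mu=\frac{e^{-\beta H(q,p)}\,dq\,dp}{\int e^{-\beta H}\,dq\,dp},
\]
where $\beta$ is the inverse temperature. Molecular dynamics estimates this integral by the time average of $A$ along one trajectory of a modified equation of motion. The Nos\'e-Hoover thermostat \cite{Nose,Hoover} is a standard deterministic choice. It has one parameter, the thermostat mass $Q$, and the estimate is justified if the flow is ergodic.

For the one-dimensional harmonic oscillator, simulations show regular regions over a wide range of masses \cite{Hoover,PHV,WY}. The first proof of non-ergodicity is due to Legoll, Luskin and Moeckel \cite{LLM1}, who used averaging and Moser's invariant curve theorem to construct invariant tori for sufficiently large $Q$. They extended the method to other Hamiltonians in \cite{LLM2}, and Butler \cite{B2,B3} treated large classes of integrable Hamiltonians and thermostats. These are results on weak coupling, and they give no explicit range of $Q$.

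Two theorems of Butler do allow other masses. One concerns periodic potentials at high temperature \cite{B1}. The other gives tori for almost every $Q$ for a class of rotationally invariant systems with two degrees of freedom \cite{B3}. Neither applies to the one-dimensional oscillator, whose temperature can be scaled away. Periodic orbits of the oscillator which bifurcate from infinity are studied in \cite{SW}. As far as we know, non-ergodicity of the oscillator has been proved only in the limit $Q\to\infty$.

We prove that, in units where the particle mass, the frequency and $\beta$ equal one, \emph{the thermostatted harmonic oscillator is not ergodic for all but finitely many $Q$ in $(0,1/3]\cup[2/3,\infty)$} (Theorem~\ref{thm:main}). We also prove that a sufficiently light thermostat is not ergodic for any smooth one-dimensional potential with a nondegenerate minimum (Theorem~\ref{thm:light}). One expects non-ergodicity of the oscillator for every $Q>0$, and we do not reach that statement.

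The tori surround the simplest periodic orbit of the system, which is well known numerically \cite{PHV,HHS}. There is no formula for this orbit. However, several explicit functions along it are subsolutions or supersolutions of its variational equation, and this lets us decide its linear stability by Sturm comparison. We then compute its twist coefficient as $Q\to\infty$ and as $Q\to0$, and use analyticity in $Q$ for the remaining values.

Section~\ref{sec:NH} introduces the equations and their symmetries. Section~\ref{sec:orbit} constructs the periodic orbit and studies its linear stability. Section~\ref{sec:tori} contains the main theorem. The limit $Q\to0$, which is needed in its proof, is analyzed in Section~\ref{sec:light}. The last section discusses the masses that are not covered.

\section{The Nos\'e-Hoover Thermostat}\label{sec:NH}

Let $V:\mathbb R\to\mathbb R$ be $C^\infty$ and bounded below, with $e^{-V}$ integrable. For a particle of unit mass and $\beta=1$, the Nos\'e-Hoover equations are $\dot q=p$, $\dot p=-V'(q)-\xi p/Q$, $\dot\xi=p^2-1$. With $a=1/Q$ and $\zeta=a\xi$ they become
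\begin{equation}\label{NH}
\dot q=p,\qquad \dot p=-V'(q)-\zeta p,\qquad \dot\zeta=a(p^2-1).
\end{equation}
We will make constant use of the functions
\[
u=-V(q)-\frac{p^2}2-\frac{\zeta^2}{2a},\qquad P=pe^u ,
\]
which satisfy $\dot u=\zeta$ and $\dot P=-V'(q)e^u$. They are the variables $\ln s$ and the conjugate momentum of $q$ in the Hamiltonian formulation of \cite{Nose,DM}. Since $\zeta^2\le-2a(u+\inf V)$, solutions exist for all time. The divergence of \eqref{NH} is $-\zeta$, so the finite measure $e^u\,dq\,dp\,d\zeta$ is invariant. After normalization, its $(q,p)$-marginal is $\mu$.

The flow is ergodic if every invariant measurable set is null or has null complement. It is therefore not ergodic if it has a compact invariant set with nonempty interior. In that case the sampling of $\mu$ fails as well. A nonzero continuous observable $A(q,p)\ge0$ which vanishes on the projection of this set has positive Gibbs average, but zero time average for an open set of initial conditions.

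The plane $\zeta=0$ is transverse to the flow where $p^2\ne1$, and there $(q,P)$ are local coordinates. The flux of the invariant measure through the plane is
\[
a(p^2-1)e^u\,dq\wedge dp=-a\,dq\wedge dP .
\]
Hence all transition maps between such pieces of the plane preserve $dq\wedge dP$.

Finally, consider the involutions
\[
R_1(q,p,\zeta)=(-q,p,-\zeta),\qquad R_2(q,p,\zeta)=(q,-p,-\zeta),\qquad S=R_1R_2 .
\]
If $V$ is even, then $R_1$ and $R_2$ reverse the flow and $S$ commutes with it. For general $V$, the maps $R_1$ and $S$ also replace $V(q)$ by $V(-q)$. In the coordinates $(q,P)$ we have $R_1=\operatorname{diag}(-1,1)$, $R_2=\operatorname{diag}(1,-1)$ and $S=-I$.

\section{A Periodic Orbit of the Nos\'e-Hoover Harmonic Oscillator}\label{sec:orbit}

In this section $V(q)=q^2/2$. A \emph{principal arc} is a solution on an interval $[0,L]$ which starts at a point $(0,p_0,0)$, ends at a point $(q_1,0,0)$, and satisfies $q,p,\zeta>0$ for $0<t<L$. On such an arc $\dot p<0$ for $0<t\le L$. Thus $\zeta$ is strictly concave in $t$, and $p_0>1$. Reflecting the arc by $R_1$ and $R_2$ gives a periodic orbit of period $4L$.

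Let $\Phi$ be the transition map of the plane $\zeta=0$ along the arc, and write
\[
D\Phi(0,P_0)=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix},\qquad m_{11}m_{22}-m_{12}m_{21}=1,
\]
in the coordinates $(q,P)$, where $P_0$ is the initial value of $P$. The transition over half a period, followed by $S$, is the area-preserving map $F=R_1\Phi^{-1}R_2\Phi$. It fixes $(0,P_0)$, and $F^2$ is the Poincar\'e return map of the orbit. Multiplying the matrices gives
\begin{equation}\label{trace}
\operatorname{tr}DF=2-4m_{11}m_{22}=-2-4m_{12}m_{21},
\end{equation}
as for Hill's equation with an even coefficient \cite{MW}. We call the orbit \emph{elliptic} if $|\operatorname{tr}DF|<2$, that is, if $m_{11}m_{22}>0>m_{12}m_{21}$. Our task is to find four signs.

\subsection{The shape of a principal arc}
We use $q\in[0,q_1]$ as the independent variable and denote $d/dq$ by a prime. Set
\[
w=p^2,\qquad \eta=\frac\zeta p=u',\qquad \chi=\frac\eta q,\qquad \kappa=\frac{a-q\eta}{w}.
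\]
The equations of motion give
\begin{equation}\label{qeq}
\begin{gathered}
p'=-\frac qp-\zeta,\qquad \zeta'=a\Big(p-\frac1p\Big),\qquad P'=-\frac{qP}w,\\
w'=-2q-2\eta w,\qquad \eta'=a+\eta^2-\kappa .
\end{gathered}
\end{equation}
The functions $q,w,u,\eta$ are even and analytic in $t-L$, and $\ddot q(L)\neq0$. So $w,u,\eta$ are analytic in $q$ up to $q_1$. Also $\eta$ is odd in $q$. Writing $w_0=p_0^2$, $u_0=u(0)$ and $u_1=u(q_1)$, we have
\[
\chi_0:=\chi(0)=a(1-1/w_0)>0,\qquad \chi(q_1)=a/q_1^2 .
\]

\begin{lemma}\label{lem:mono}
On a principal arc, $\chi$ is nondecreasing, and $\kappa$ is positive and nondecreasing.
\end{lemma}

\begin{proof}
Since $\zeta''=a(1+1/w)p'<0$ and $\zeta(0)=0$, the ratio $\zeta/q$ decreases. Hence $\chi w=p\,\zeta/q$ is strictly decreasing. From \eqref{qeq} we compute
\begin{equation}\label{three}
\begin{aligned}
(Pw)'&=-Pq\,(3+2\chi w),\\
(Pw\eta')'&=-Pq\,\big(2a+(2a-1)\chi\big),\\
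(Pw\kappa)'&=-Pq\,(\chi+a+\eta^2).
\end{aligned}
\end{equation}
By the first two identities, $\Gamma_1=Pwq^2\chi'=Pw(q\eta'-\eta)$ satisfies
\[
\Gamma_1'=2Pq^2\chi\,\Big(\chi w+2-a-\frac a\chi\Big).
\]
Moreover $\Gamma_1$ vanishes at $0$ and $q_1$. Suppose that $\Gamma_1<0$ somewhere, and take a maximal open interval on which this holds. There $\chi$ decreases, so the last factor is strictly decreasing. Thus $\Gamma_1'$ can change sign only from positive to negative on the interval. As $\Gamma_1$ vanishes at both endpoints, it is positive in between, a contradiction. So $\chi$ is nondecreasing.

Integrating the first and third identities from $q$ to $q_1$ shows that $\kappa(q)$ is the average over $[q,q_1]$, with weight $Pq(3+2\chi w)$, of the function $(\chi+a+\eta^2)/(3+2\chi w)$. This function is positive and increasing, so $\kappa$ is too.
\end{proof}

Let $g(z)=(e^z-1)/z=\int_0^1e^{zs}ds$. This function is increasing and log-convex.

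\begin{lemma}\label{lem:size}
Every principal arc satisfies $L\le\pi/2$ and $2/g(a)\le q_1^2\le2$. If $a\le3/2$ then $q_1>1$, and if $a\ge3$ then $q_1<1$.
\end{lemma}

\begin{proof}
Put $x=q^2$. Then $dw/dx=-1-\chi w$ and $w=0$ at $x=q_1^2$, while $\chi_0\le\chi\le a/q_1^2$. Write $q=q_1\sin\psi$ and $k=\dot\psi=p/(q_1\cos\psi)$. Solving the linear equation for $w$ gives
\begin{equation}\label{kbounds}
g(\chi_0q_1^2\cos^2\psi)\le k^2\le g(a\cos^2\psi).
\end{equation}
Let $\av{\cdot}$ be the mean over $0<\psi<\pi/2$. The condition $\int_0^L(p^2-1)\,dt=0$ reads
\begin{equation}\label{balance}
q_1^2\,\av{k\cos^2\psi}=\av{1/k}.
\end{equation}
Since $1\le k^2\le g(a)$ and $L=\int d\psi/k$, the first assertions follow.

Let $a\le3/2$. As $g$ is convex and $g(3/2)<7/3$, we have $k^2\le1+\frac43\cos^2\psi$. Using $\av{\cos^2\psi}=1/2$ and $\av{\cos^4\psi}=3/8$, we get
\[
\av{1/k}^2\ge\av{k^2}^{-1}\ge\tfrac35,\qquad
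\av{k\cos^2\psi}^2\le\tfrac12\av{k^2\cos^2\psi}\le\tfrac12 .
\]
By \eqref{balance}, $q_1>1$.

Let $a\ge3$, and suppose that $q_1\ge1$. At $\psi=0$, \eqref{kbounds} gives $w_0\ge g(\chi_0)$. Therefore $\chi_0\ge3(1-1/g(\chi_0))$, which means that
\[
\frac1{\chi_0}-\frac1{e^{\chi_0}-1}\le\frac13 .
\]
The left side is a decreasing function of $\chi_0$. It exceeds $1/3$ at $z_0=32/15$, because $e^{z_0}>8.4$. So $\chi_0>z_0$ and $k^2\ge g(z_0\cos^2\psi)$. We apply Jensen's inequality to the convex function $\sqrt g$, with the weight $2\cos^2\psi$. We also use $1/g(z)\le1-z/2+z^2/12$. This yields
\[
\av{k\cos^2\psi}^2\ge\frac14\,g\Big(\frac85\Big)>0.617,\qquad
\av{1/k}^2\le\av{1/k^2}\le1-\frac{z_0}4+\frac{z_0^2}{32}<0.609 .
\]
Now \eqref{balance} gives $q_1<1$, a contradiction.
\end{proof}

\subsection{The variational equation}
For a solution $(\delta q,\delta p,\delta\zeta)$ of the variational equations along the arc, let
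\[
y=e^u(p\,\delta p-\dot p\,\delta q).
\]
This is $P$ times the variation of $p$ at fixed $q$. It does not change if we add a multiple of the vector field to the variation. Linearizing the first two equations of \eqref{qeq} gives $y'=e^u(\dot\zeta\,\delta q-p\,\delta\zeta)$ and
\begin{equation}\label{Ly}
\LL y:=wy''+qy'+a(1+w)y=0 .
\end{equation}
The equation is singular at $q_1$, but these formulas show that $y$ and $y'$ are continuous there. Let $(\delta q_0,\delta P_0)$ and $(\delta q_1,\delta P_1)$ be the variations induced on the plane $\zeta=0$ at the two ends. Then
\begin{equation}\label{ends}
y(0)=-\frac{p_0\,\delta P_0}{w_0-1},\qquad y'(0)=ae^{u_0}(w_0-1)\,\delta q_0,\qquad y(q_1)=q_1e^{u_1}\delta q_1 .
\end{equation}

We compare $y$ with a test function $f$ through the Wronskian
\begin{equation}\label{Wr}
W[f,y]=\frac{fy'-f'y}P,\qquad W[f,y]'=-\frac{y\,\LL f}{wP}.
\end{equation}
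Five test functions will be used. Each line below follows by differentiation from \eqref{qeq} and its consequence $(\eta w)'=aw-a-q\eta-\eta^2w$:
\begin{equation}\label{table}
\begin{array}{lll}
\zeta, & \zeta'=a(p-1/p), & \LL\zeta=-2aq/p,\\[2pt]
Y=e^u(q+\eta w), & Y'=e^u(1-a+aw), & \LL Y=Y,\\[2pt]
Z=e^uw+qY, & Z'=aqe^u(w-1), & \LL Z=2ae^uw^2,\\[2pt]
E=e^{-u}, & E'=-\eta E, & \LL E=2\kappa wE,\\[2pt]
N=e^{2u}p^3, & N'=-(\eta+3q/w)N,\quad & \LL N=(2a-3-2q\eta)N.
\end{array}
\end{equation}
In terms of the variations,
\begin{align*}
W[Z,y]&=e^u\big(\dot\zeta\,(p\,\delta q-q\,\delta p)-(w-q\dot p)\,\delta\zeta\big),\\
W[E,y]&=e^{-u}\big(\dot\eta\,\delta q+\eta\,\delta p-\delta\zeta\big).
\end{align*}
At $t=L$ we may take $\delta\zeta=0$, and then $\delta P_1=e^{u_1}\delta p$. Also $\dot\eta(L)=0$ and $W[N,y](q_1)=3q_1e^{u_1}y(q_1)$. Integrating \eqref{Wr} over $[0,q_1]$ therefore gives
\begin{align}
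aq_1\,\delta P_1&=p_0\,y'(0)-2a\int_0^{q_1}py\,dq,\label{IZ}\\
\frac a{q_1}e^{-2u_1}\delta P_1&=\frac{e^{-u_0}y'(0)}{P_0}-2\int_0^{q_1}\frac\kappa{P^2}\,py\,dq,\label{IE}\\
3q_1e^{u_1}y(q_1)&=e^{u_0}w_0\,y'(0)-\int_0^{q_1}(2a-3-2q\eta)\,e^uy\,dq.\label{IN}
\end{align}

Let $y_1,y_2$ be the solutions of \eqref{Ly} with $(y,y')=(1,0)$ and $(0,1)$ at $q=0$. By \eqref{ends} and \eqref{IZ}, the entries $m_{11}$, $m_{12}$, $m_{21}$, $m_{22}$ are positive multiples of
\begin{equation}\label{signs}
y_2(q_1),\qquad -y_1(q_1),\qquad p_0-2a\int_0^{q_1}py_2\,dq,\qquad\int_0^{q_1}py_1\,dq,
\end{equation}
respectively.

\begin{lemma}\label{lem:signs}
For every principal arc, $m_{11}>0$ and $m_{22}\ne0$. If $a\le3/2$, then $m_{22}>0$ and $m_{12}<0<m_{21}$. If $a\ge3$, then $m_{21}<0<m_{12}$.
\end{lemma}

\begin{proof}
\emph{The entry $m_{11}$.} The Wronskian $W[\zeta,y_2]$ vanishes at $0$ and increases as long as $y_2>0$. So $y_2/\zeta$ is increasing on $(0,q_1)$, and
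\begin{equation}\label{lower}
y_2\ge\zeta/\zeta'(0).
\end{equation}
If $y_2(q_1)$ were zero, then $\dot y_2=py_2'$ would give $y_2=O((L-t)^2)$. This contradicts \eqref{lower}, since $\dot\zeta(L)=-a$. Hence $y_2>0$ on $(0,q_1]$ and $m_{11}>0$. As $W[y_2,y_1]$ is a negative constant, $y_1/y_2$ is strictly decreasing on $(0,q_1]$.

\emph{The entry $m_{22}$.} Suppose that $m_{22}=0$. Then \eqref{IZ} and \eqref{IE} give
\[
\int_0^{q_1}py_1\,dq=0=\int_0^{q_1}\frac\kappa{P^2}\,py_1\,dq .
\]
By the first equality and the monotonicity of $y_1/y_2$, the function $y_1$ changes sign exactly once, at some point $q_*$. By Lemma~\ref{lem:mono}, $\rho=\kappa/P^2$ is strictly increasing. So $\int(\rho-\rho(q_*))py_1\,dq<0$, which contradicts the two equalities.

\emph{The entry $m_{12}$.} If $a\le3/2$, then $\LL N<0$ on $(0,q_1)$. So $y_1/N$ increases, and $y_1>0$ on $[0,q_1)$. By \eqref{IN}, $y_1(q_1)>0$. Thus $m_{12}<0$, and also $m_{22}>0$.

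Let $a\ge3$, and suppose that $y_1(q_1)\ge0$. Then $y_1>0$ on $[0,q_1)$. Since $\LL E>0$, the ratio $y_1/E=e^uy_1$ decreases. By Lemma~\ref{lem:mono}, $q\eta\le aq^2/q_1^2$. Chebyshev's inequality for two decreasing functions gives
\[
\int_0^{q_1}(2a-3-2q\eta)\,e^uy_1\,dq\ge\Big(2a-3-\frac{2a}3\Big)\int_0^{q_1}e^uy_1\,dq>0 .
\]
This contradicts \eqref{IN}. So $m_{12}>0$.

\emph{The entry $m_{21}$.} Let $a\ge3$. We have $\zeta'(0)=a(w_0-1)/p_0$ and $p\zeta=-q-pp'$. Hence \eqref{lower} gives
\[
2a\int_0^{q_1}py_2\,dq\ge p_0\,\frac{w_0-q_1^2}{w_0-1}>p_0,
\]
because $q_1<1$. So $m_{21}<0$.

Let $a\le3/2$. The Wronskian $W[Y,y_2]$ vanishes at $0$ and decreases, so $y_2\le Y/Y'(0)$. The first identity in \eqref{three} says that $2pY=-(Pw)'-qP$. Therefore
\[
2a\int_0^{q_1}py_2\,dq\le p_0\,\frac{aw_0-a\mathcal I}{aw_0-(a-1)},\qquad
\mathcal I=\frac1{P_0}\int_0^{q_1}qP\,dq .
\]
The function $P^2$ is concave in $x=q^2$, since $d(P^2)/dx=-e^{2u}$ and $u$ increases. So $P\ge P_0\sqrt{1-q^2/q_1^2}$, and
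\[
\mathcal I\ge q_1^2/3>1/3\ge(a-1)/a .
\]
Thus $2a\int py_2\,dq<p_0$ and $m_{21}>0$.
\end{proof}

\subsection{Existence and stability}
For small $a$ we use the variables of \cite{LLM1}. Let $\e=\sqrt a$, $q=\sqrt{2\tau}\cos\theta$, $p=-\sqrt{2\tau}\sin\theta$ and $\zeta=\e\alpha$. With $\theta$ as the independent variable, \eqref{NH} becomes a system which is analytic in $\e$:
\begin{equation}\label{aa}
\frac{d\tau}{d\theta}=-2\e\tau\alpha\sin^2\theta+O(\e^2),\qquad
\frac{d\alpha}{d\theta}=\e(2\tau\sin^2\theta-1)+O(\e^2).
\end{equation}

\begin{theorem}\label{thm:elliptic}
For every $a>0$ there is exactly one principal arc, and it depends analytically on $a$. Its periodic orbit satisfies $\operatorname{tr}DF<2$. The orbit is elliptic if $a\le3/2$ or $a\ge3$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the set of triples $(a,p_0,L)$ which describe principal arcs. At both ends of an arc, the two coordinates that vanish have nonzero time derivatives. So any nearby solution with the same boundary conditions is again a principal arc. Since $m_{22}\ne0$, the implicit function theorem shows that $\mathcal A$ is locally an analytic graph over the $a$-axis.

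The projection of $\mathcal A$ to $(0,\infty)$ is proper. Indeed, by Lemma~\ref{lem:size}, any sequence of arcs with $a_n\to a>0$ has a subsequence converging to a solution with the same boundary conditions, with $q_1>0$ and $q,p,\zeta\ge0$. For this limit $P$ is nonincreasing and is positive just before $t=L$. So $p>0$ on $[0,L)$, and then $q>0$ and $\dot p<0$ on $(0,L]$. Thus $\zeta$ is strictly concave, and the limit is a principal arc. It follows that the number of principal arcs is finite and independent of $a$.

We count them for small $a$. By Lemma~\ref{lem:size}, their end values $\tau_1=q_1^2/2$ tend to $1$ as $a\to0$. The solution of \eqref{aa} through $(\tau_1,0)$ at $\theta=0$ has
\[
\alpha(-\pi/2)/\e=-\tfrac\pi2(\tau_1-1)+O(\e).
\]
This has a unique zero near $1$, and the zero is $\tau_1=1+O(\e)$. For that solution $\alpha/\e=-\sin\theta\cos\theta+O(\e)$ in $C^1$, so $\alpha>0$ on $(-\pi/2,0)$. Hence there is exactly one principal arc.

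The entry $m_{22}$ is continuous in $a$, never zero, and positive for $a\le3/2$. So it is always positive. The remaining assertions follow from \eqref{trace} and Lemma~\ref{lem:signs}.
\end{proof}

\section{Invariant Tori for the Nos\'e-Hoover Harmonic Oscillator}\label{sec:tori}

Consider a $C^\infty$ planar map which preserves an area form and has a fixed point with non-real eigenvalues $\lambda,\bar\lambda$. In a linear complex coordinate centered at this point, the map is
\[
z\mapsto\lambda\Big(z+\sum_{2\le j+k\le3}c_{jk}z^j\bar z^k\Big)+O(|z|^4).
\]
If $\lambda^3\ne1$ and $\lambda^4\neq1$, a polynomial change of variable tangent to the identity reduces it to $z\mapsto\lambda z(1+i\nu|z|^2)+O(|z|^4)$. The twist coefficient $\nu$ is real and is given by
\begin{equation}\label{nu}
\nu=\operatorname{Im}\Big(c_{21}+\frac{(1-2\lambda)c_{20}c_{11}+|c_{11}|^2}{\lambda-1}+\frac{2|c_{02}|^2}{\lambda^3-1}\Big);
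\end{equation}
see \cite[Section 4.7]{Kuz}. We call the fixed point a \emph{twist point} if $\lambda^3\ne1$, $\lambda^4\ne1$ and $\nu\ne0$. This property is invariant under smooth conjugacy, so for a periodic orbit it does not depend on the section. The normal form shows that the second iterate has twist coefficient $2\nu$. We use Moser's stability theorem \cite{Moser}, \cite[Section 34]{SM}.

\begin{theorem}[Moser]\label{thm:moser}
Every neighborhood of a twist point contains an invariant closed disk which has the point in its interior and is bounded by an invariant curve.
\end{theorem}

If the map is a Poincar\'e return map, such a disk sweeps out a compact invariant solid torus. We can now state the main result.

\begin{theorem}\label{thm:main}
There is a finite set $\mathcal E$ with the following property. For every
\[
Q\in\big((0,\tfrac13]\cup[\tfrac23,\infty)\big)\setminus\mathcal E ,
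\]
the periodic orbit of Theorem~\ref{thm:elliptic} is surrounded by infinitely many invariant tori, which accumulate on it. For all these masses, the Nos\'e-Hoover dynamics of the harmonic oscillator is not ergodic.
\end{theorem}

\begin{proof}
A disk invariant under $F$ is invariant under the return map $F^2$. So it suffices to prove that the fixed point of $F$ is a twist point for all but finitely many $a$ in each of the intervals $(0,3/2]$ and $[3,\infty)$.

By Theorem~\ref{thm:elliptic}, the orbit is elliptic on an open interval containing either of them. There the eigenvalue $\lambda$, an eigenvector, and the coefficients $c_{jk}$ can be chosen real-analytic in $a$. By \eqref{nu}, the function
\[
(\lambda^4-1)\,|\lambda^3-1|^4\,\nu
\]
extends analytically across the resonances, and it is nonzero exactly when we have a twist point. If it has no zeros near the open end of the interval, its zeros are isolated and lie in a compact set, so they are finite in number. It remains to check the twist condition for all small $a$ and for all large $a$.

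For small $a$, we represent $F$ on the section $\theta=0$. Integrating \eqref{aa} from $0$ to $\pi$ gives the analytic expansion
\[
F(\tau,\alpha)=(\tau,\alpha)+\pi\e\,(-\tau\alpha,\ \tau-1)+O(\e^2).
\]
The fixed point tends to $(1,0)$. In the coordinate $z=\tau-1+i\alpha$, the vector field $(-\tau\alpha,\tau-1)$, which is the averaged field of \cite{LLM1}, equals $iz+\frac i4(z^2-\bar z^2)$. We may choose the coordinate which diagonalizes $DF$ so that it tends to $z$. Then
\[
\lambda=1+i\pi\e+o(\e),\qquad c_{20},\,-c_{02}=\tfrac i4\pi\e+o(\e),\qquad c_{11},\,c_{21}=o(\e).
\]
So there is no resonance of order at most four, and \eqref{nu} gives $\nu=-\pi\e/24+o(\e)\ne0$.

For large $a$, Proposition~\ref{prop:light} below shows that the fixed point is a twist point of $F^2$. It is then a twist point of $F$.
\end{proof}

\section{The Light Thermostat Limit}\label{sec:light}

In this section $V$ is any potential as in Section~\ref{sec:NH} with a nondegenerate local minimum. We translate $q$, add a constant to $V$, and rescale $q$ and $t$, which multiplies $Q$ by a constant. We may thus assume that $V(0)=V'(0)=0$ and $V''(0)=1$. Put
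\[
\Lambda=\ln(1/Q),\quad q=\sqrt Q\,X,\quad t=\sqrt Q\,s,\quad \zeta=-b/\sqrt Q,\quad P=Q\,\Pi .
\]
Then \eqref{NH} becomes
\begin{equation}\label{fast}
\frac{dX}{ds}=p,\qquad\frac{dp}{ds}=bp-Qv(X),\qquad\frac{db}{ds}=1-p^2,
\end{equation}
where $v(X)=V'(\sqrt QX)/\sqrt Q=X+O(\sqrt Q)$ on bounded sets, with all derivatives.

If the term $Qv(X)$ is dropped, the pair $(\ln p,b)$ moves as a Toda oscillator (compare \cite{HVR}) with first integral
\[
G=\tfrac12b^2+\tfrac12p^2-\ln p .
\]
For $G>1/2$ its orbits are periodic. During half a period, $X$ increases by
\[
h(G)=\int_{p_-}^{p_+}\frac{dp}{\sqrt{2G+2\ln p-p^2}},
\]
where $p_-<1<p_+$ are the zeros of the radicand. The function $h$ is smooth.

\begin{lemma}\label{lem:h}
As $G\to\infty$,
\[
h(G)=\frac\pi2+\frac\pi{4G}+O\Big(\frac{\ln^2G}{G^2}\Big),
\]
and this expansion may be differentiated any number of times.
\end{lemma}

\begin{proof}
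Extend $h$ by zero to $G\le1/2$. By Fubini's theorem, its Laplace transform is
\[
\hat h(z)=\int_0^\infty\!\!\int_0^\infty p^ze^{-z(p^2+b^2)/2}\,db\,dp
=\frac{\sqrt\pi}{2z}\Big(\frac2z\Big)^{z/2}\Gamma\Big(\frac{z+1}2\Big).
\]
This is holomorphic for $|\arg z|<\pi$. In the sector $|\arg z|\le3\pi/4$, Stirling's formula gives $\hat h(z)=O(|z^{-1}e^{-z/2}|)$ at infinity, while near zero
\[
\hat h(z)=\frac\pi{2z}-\frac\pi4\ln z+\text{const}+O(|z|\ln^2|z|).
\]
For $G>1$ we deform the inversion contour to the rays $\arg z=\pm3\pi/4$, joined by an arc of radius $1/G$ passing to the right of $0$. On this contour $h^{(k)}(G)=\frac1{2\pi i}\int z^k\hat h(z)e^{zG}dz$. The terms $1/z$, $-\ln z$ and the constant contribute the $k$th derivatives of $1$, $1/G$ and $0$. The remainder contributes $O(G^{-k-2}\ln^2G)$.
\end{proof}

Let $c=\sqrt{\pi/2}$ and $\varphi(\Pi)=h(\Lambda-\ln\Pi)$. By Lemma~\ref{lem:h}, uniformly for $\Pi$ in compact subsets of $(0,\infty)$, we have $\varphi\to\pi/2$, all derivatives of $\varphi$ are $O(\Lambda^{-2})$, and
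\begin{equation}\label{phi}
\varphi'\sim\frac\pi{4\Lambda^2\Pi},\qquad\varphi'''\sim\frac\pi{2\Lambda^2\Pi^3}.
\end{equation}
We introduce two shears,
\[
B(X,\Pi)=(X,\ \Pi-cX),\qquad J(X,\Pi)=(X+\varphi(\Pi),\ \Pi).
\]
We write $O_4(\cdot)$ for a bound on a function and on its derivatives up to order four with respect to the initial data.

\begin{lemma}\label{lem:K}
Let $\mathcal U$ be a small fixed neighborhood of $(X,\Pi)=(-\pi/2,0)$ in the part $|p|<1$ of the plane $\zeta=0$. For small $Q$, solutions starting in $\mathcal U$ next meet this plane transversally, at points with $p>1$. The transition map is $K=JB+O_4(Q^{1/3})$.
\end{lemma}

\begin{proof}
We use the following consequence of Gronwall's inequality, applied successively to the variational equations. Suppose that, within unit distance of a given solution, the derivatives of orders $1$ to $6$ of a vector field are bounded by a function $\ell\ge1$ of time with $\int\ell=O(\sqrt\Lambda)$. Suppose also that a perturbation of the field is $O(\sqrt Q)$ there, with its derivatives. Then the derivatives of both flows up to order five are at most $e^{C\sqrt\Lambda}$, and the flows differ by $O_4(\sqrt Q\,e^{C\sqrt\Lambda})$. Note that $e^{C\sqrt\Lambda}=o(Q^{-\gamma})$ for every $\gamma>0$.

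\emph{First stage: $0\le b\le\sqrt\Lambda$.} Write $p=Q\Theta e^{b^2/2}$, so that $|p|\le|\Theta|\sqrt Q$. With $b$ as the independent variable,
\begin{equation}\label{stage1}
\frac{dX}{db}=\frac p{1-p^2},\qquad\frac{d\Theta}{db}=\frac{bp^2\Theta-v(X)e^{-b^2/2}}{1-p^2}.
\end{equation}
For bounded $(X,\Theta)$ this is an $O(\sqrt Q)$ perturbation of $dX/db=0$, $d\Theta/db=-Xe^{-b^2/2}$. Initially $\Theta=\Pi+O_4(Q)$, and $\int_0^{\sqrt\Lambda}e^{-b^2/2}db=c+O(\sqrt Q)$. So at $b=\sqrt\Lambda$ the point $(X,\Theta)$ is the image of the initial point under $B+O_4(Q^{1/3})$. In particular $\Theta$ is close to $c\pi/2>0$.

\emph{Second stage.} We now regard this point $(X,\Theta)$ as the initial datum, and use the variables $(X,\sigma,b)$ with $\sigma=\ln p$:
\[
\frac{dX}{ds}=e^\sigma,\qquad\frac{d\sigma}{ds}=b-Qv(X)e^{-\sigma},\qquad\frac{db}{ds}=1-e^{2\sigma}.
\]
First drop the term containing $Q$, and follow the solution until $b=0$. Along it, $p$ increases from $\Theta\sqrt Q$ to $p_+$, and $G=\Lambda-\ln\Theta+Q\Theta^2/2$. While $p\le2$ we have $d\sigma/ds=b\ge\sqrt\Lambda/2$. Afterwards $db/ds\le-3$ and $b\le\sqrt{2G}$. So the stage lasts a time $O(\sqrt\Lambda)$, and the equation for $b$ then gives $\int p^2ds=O(\sqrt\Lambda)$.

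The increment of $X$ is $h(G)-\int_0^{\sqrt\Lambda}p\,(1-p^2)^{-1}db$. In this integral $p=p(b,G)$ is the small root of $pe^{-p^2/2}=e^{b^2/2-G}$, which is $O(\sqrt Q)$ together with its $G$-derivatives. Hence the increment is $\varphi(\Theta)+O_4(Q^{1/3})$. At the end of the stage, $\Pi=e^{\Lambda-G-V(q)}=\Theta+O_4(Q)$. So the unperturbed transition is $J+O_4(Q^{1/3})$.

The dropped term is $O(\sqrt Q)$ near this solution, and the Gronwall estimate applies with $\ell=C(1+p^2)$. It remains valid for a further time $1/\Lambda$. The function $b$ first increases, then decreases, and crosses zero with $db/ds\le-\Lambda$. By the implicit function theorem, the perturbed solution has a nearby first crossing. Passing to the crossing point and to the coordinate $\Pi$ costs only further factors $e^{C\sqrt\Lambda}$. So the true transition is also $J+O_4(Q^{1/3})$, and we compose the two stages.
\end{proof}

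\begin{proposition}\label{prop:light}
For all sufficiently small $Q$, the system \eqref{NH} has a periodic orbit whose Poincar\'e return map has a twist point. If $V(q)=q^2/2$, it is the orbit of Theorem~\ref{thm:elliptic}.
\end{proposition}

\begin{proof}
Let $K^\pm$ be the maps of Lemma~\ref{lem:K} for the potentials $V(\pm q)$. By the symmetries of Section~\ref{sec:NH}, the map which follows the flow through four crossings of $\zeta=0$ is
\[
\Psi=F^-F^+,\qquad F^\pm=SR_1(K^\mp)^{-1}R_1K^\pm .
\]
We have $R_1B^{-1}R_1=B$ and $R_1J^{-1}R_1=J$. Hence, on a fixed neighborhood of $(-\pi/2,0)$,
\begin{equation}\label{close}
\Psi=M^2+O_4(Q^{1/3}),\qquad M=-BJ^2B .
\end{equation}

We first study $M$. It is conjugate by $B$ to $-B^2J^2$, whose orbits satisfy
\[
X_{n+1}=-X_n-2\varphi(\Pi_n),\qquad\Pi_{n+1}=-\Pi_n-2cX_{n+1}.
\]
Eliminating $X_n$ by a linear change of coordinates gives the recurrence
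\[
\Pi_{n+1}+\Pi_{n-1}=-2\Pi_n+4c\,\varphi(\Pi_n).
\]
It has a fixed point $\Pi_*=c\varphi(\Pi_*)$, which tends to $c\pi/2$ and corresponds to the fixed point $(-\Pi_*/c,0)$ of $M$. With $r_n=\Pi_n-\Pi_*$ we obtain
\[
r_{n+1}+r_{n-1}=2r_n\cos\omega+d_2r_n^2+d_3r_n^3+\cdots ,
\]
where $2\cos\omega=-2+4c\varphi'(\Pi_*)$, $d_2=2c\varphi''(\Pi_*)$ and $d_3=\frac23c\varphi'''(\Pi_*)$. By \eqref{phi}, we can take $\omega\in(0,\pi)$, with
\[
\pi-\omega\sim\sqrt2/\Lambda,\qquad d_2=O(\Lambda^{-2}),\qquad d_3\asymp\Lambda^{-2}.
\]
Let $\lambda=e^{i\omega}$, and define $z$ by $r_n=z+\bar z$ and $r_{n-1}=\bar\lambda z+\lambda\bar z$. The map becomes
\[
z\mapsto\lambda\Big(z+\frac{d_2(z+\bar z)^2+d_3(z+\bar z)^3+\cdots}{2i\sin\omega}\Big).
\]
The quadratic coefficients are $O(\Lambda^{-1})$, and $\lambda-1$ and $\lambda^3-1$ tend to $-2$. So \eqref{nu} gives
\[
\nu=-\frac{3d_3}{2\sin\omega}+O(\Lambda^{-2}),\qquad|\nu|\asymp\Lambda^{-1}.
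\]
Thus $M^2$ has a twist point, with $|\lambda^{2k}-1|\asymp\Lambda^{-1}$ for $k=1,\dots,4$ and with twist coefficient of size $\Lambda^{-1}$.

These quantities are much larger than the error in \eqref{close}. At the fixed point, $(I-DM^2)^{-1}=O(\Lambda^2)$. By the contraction principle, $\Psi$ has a unique fixed point within distance $\Lambda^{-3}$ of that of $M$, and the distance is in fact $O(\Lambda^2Q^{1/3})$. The $3$-jets of $\Psi$ and $M^2$ at their fixed points differ by the same order. In the formulas for the eigenvalues, for the diagonalizing coordinate and for $\nu$, all denominators are bounded below by powers of $1/\Lambda$. So these quantities change by $O(\Lambda^CQ^{1/3})$. Since $\Psi$ preserves area, its fixed point is a twist point.

Finally, let $V(q)=q^2/2$. The first component of $K(X,0)$ is $X+\varphi(-cX)+O(Q^{1/3})$. It vanishes at some $X=-\Pi_*/c+O(Q^{1/3})$. The corresponding solution runs from the negative $q$-axis to the positive $p$-axis, with $\zeta<0$ in between. It has $p>0$ after its start, by \eqref{stage1} in the first stage and by construction in the second. Hence $q$ increases to $0$. The image of this solution under $R_1$, with time reversed, is a principal arc. So $(X,0)$ is fixed by $\Psi$, and by uniqueness it is the twist point found above.
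\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Combining Proposition~\ref{prop:light} with Theorem~\ref{thm:moser} also gives a counterpart, for strong coupling, of the results of \cite{LLM2,B2}.

\begin{theorem}\label{thm:light}
Let $V$ be $C^\infty$ and bounded below, with $e^{-V}$ integrable, and suppose that $V$ has a nondegenerate local minimum. There is $Q_0>0$ such that, for every $0<Q<Q_0$, the Nos\'e-Hoover dynamics \eqref{NH} has infinitely many invariant tori and is not ergodic.
\end{theorem}

\section{The Remaining Masses}

Theorem~\ref{thm:main} leaves two sets of masses undecided.

The first is the interval $1/3<Q<2/3$. By Lemma~\ref{lem:signs}, both $m_{12}$ and $m_{21}$ change sign there. So \eqref{trace} shows that $\operatorname{tr}DF=-2$ for at least one such mass, and Theorem~\ref{thm:elliptic} cannot be extended to all $Q$. A rough power series computation, which is not rigorous and is not used above, places the two zeros near $Q=0.55$ and $Q=0.49$. If this is right, the orbit is hyperbolic between these values, and a proof along our lines would have to use another periodic orbit there.

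The second is the finite set $\mathcal E$. It consists of resonances of order three or four and of zeros of the twist coefficient. Our argument does not locate these values. In particular, at the classical value $Q=1$ we have proved that the orbit is elliptic, and that the flow is not ergodic for all $Q\ne1$ sufficiently close to $1$. We have not decided whether $1$ belongs to $\mathcal E$.

\end{document}
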